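\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}

\title{\Large\textbf{Occupation times, drawdowns, and the frontier of long-run growth in continuous markets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The occupation measure of a portfolio's drawdown records how much time the portfolio spends at each depth below its running maximum. We determine all pairs of a nonnegative long-run growth rate and a long-run occupation measure that trading can produce in a general continuous semimartingale market. With time measured by the growth of the Kelly portfolio, a rate $g$ and a law $\mu$ are jointly attainable if and only if $g\le(\int_0^1\sqrt{f})^2$, where $f$ is the density of the absolutely continuous part of $\mu$. For positive Lipschitz $f$ we find an explicit optimal strategy and show that it is asymptotically unique. We also obtain the exact exponential rate of the probability of beating the bound. These results are applied to maximize growth under limits on the time in drawdown, the average drawdown, the Ulcer index and the conditional drawdown-at-risk, and to solve an investment problem with drawdown-dependent default. Finally, we show that the classical strategies can lose an unbounded factor in growth.
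\end{abstract}

\section{Introduction}

Let $S$ be a continuous semimartingale, the vector of discounted prices in a frictionless market, and let $V$ be the wealth of a self-financing investor who starts with one unit. The running maximum and the relative drawdown of $V$ are
\[
\ol V_t:=\sup_{0\le s\le t}V_s\quad\text{and}\quad D_t:=1-V_t/\ol V_t,\qquad t\ge0 .
\]
The fastest growing wealth process is the num\'eraire, or Kelly, portfolio $\hat V$. We measure time by the increasing part $G$ of $\log\hat V$. In a Black--Scholes market with Sharpe ratio $\lambda$ we have $G_t=\lambda^2t/2$, so this is calendar time in different units. The occupation measure of the drawdown is
\begin{equation}\label{eq:mu}
\mu_t(A):=\frac1{G_t}\int_0^t\ind_{\{D_s\in A\}}\,\diff G_s,\qquad A\subset[0,1].
\end{equation}
The time spent beyond a given depth is a functional of $\mu_t$. So are the average drawdown and the conditional drawdown-at-risk of \cite{CUZ}, and the Ulcer index of \cite{MM}.

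For a given diffusion, the law of the first drawdown time goes back to Taylor \cite{Taylor} and Lehoczky \cite{Lehoczky}. Zhang \cite{Zhang} computed the laws of occupation times of the drawdown, and proposed them as measures of risk and as triggers of default. Once these quantities are used as risk measures, one wants to know how much growth must be given up to control them. The answer is known for a hard limit $D\le a$: the investor keeps a fraction $a$ of the Kelly growth rate. This goes back to Grossman and Zhou \cite{GZ} and was extended in \cite{CK,CO}. Its almost sure form in a general continuous market is due to Kardaras, Ob\l\'oj and Platen \cite{KOP}, whose setting we adopt. For hard limits in discrete time, see \cite{KN,Hsieh}. The expected discounted time beyond a single threshold is minimized, in various Markov models, in \cite{ABY,Brinker,BS,SW}, and \cite{BrinkerThesis} adds a reward for the growth of the maximum. Constant portfolios are treated in \cite{MZ,BRB,CUZ}. To our knowledge, the set of attainable pairs of a growth rate and a drawdown law has not been found in any model.

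In this paper we find it in every continuous market. For a finite measure $\mu$ on $[0,1]$ whose absolutely continuous part has density $f$, put
\begin{equation}\label{eq:H}
H(\mu):=\bigg(\int_0^1\sqrt{f(y)}\,\diff y\bigg)^2 .
\end{equation}
For a probability measure, this is the squared Hellinger affinity between $\mu$ and the uniform law. Our main result, Theorem \ref{thm:frontier}, says that for $g\ge0$ some wealth process satisfies $\log V_t/G_t\to g$ and $\mu_t\Rightarrow\mu$ almost surely if and only if
\[
g\le H(\mu).
\]
The market may be incomplete and non-Markovian, and it enters only through the clock $G$. If $f$ is positive and Lipschitz, the bound is attained by holding the fraction
\begin{equation}\label{eq:kappa}
\kappa(y)=\frac{1}{(1-y)\sqrt{f(y)}}\int_y^1\sqrt{f(z)}\,\diff z
\end{equation}
of wealth in $\hat V$ when the drawdown is $y$, and asymptotically in no other way. If $g>H(\mu)$, the best chance of showing the pair $(g,\mu)$ at time $G_t=u$ decays like $\exp(-u(\sqrt g-\sqrt{H(\mu)})^2)$. The Grossman--Zhou fraction is the case of the uniform law on $[0,a]$.

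We start from a controlled version of the Taylor--Lehoczky formula, which bounds the Laplace functional of the occupation measure over all strategies at once. The supermartingale verification that we use is standard in goal-reaching problems \cite{Browne,BY}. The point here is that the Bellman equation can be integrated for an arbitrary killing rate, and that the answer depends on the rate only through its harmonic mean. Optimizing over the rate produces $H$. A pathwise identity, which extends the Az\'ema--Yor transformation of \cite{CK,CEO}, then identifies the optimal strategies.

As an application, maximizing growth under a constraint on the drawdown law becomes the deterministic problem of maximizing $H$. We solve it for the risk measures named above. For instance, an average drawdown $r$ allows a growth rate asymptotic to $r\log(1/r)$ as $r\downarrow0$, while fractional Kelly strategies give $4r(1-r)$ and the Grossman--Zhou strategy gives $2r$. We also find the best probability of reaching a goal when the default intensity depends on the drawdown, as in \cite{Zhang}. All our upper bounds assume continuous prices. With jumps, or in discrete time, we prove only a lower bound, namely a pathwise guarantee for the rule \eqref{eq:kappa}.

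Section 2 describes the market and the functional $H$. Section 3 treats occupation times until a first passage time. Section 4 contains the main results, Section 5 the applications, and Section 6 the examples of the Black--Scholes market and of one-dimensional diffusions. Some proofs are deferred to the Appendix.

\section{Preliminaries}

We work on a filtered probability space satisfying the usual conditions. A \emph{gains process} is any stochastic integral $X$ with respect to $S$, with $X_0=0$. A \emph{wealth process} is a strictly positive process of the form $1+X$. We assume throughout that there is a wealth process $\hat V$ such that $V/\hat V$ is a local martingale for every wealth process $V$, and that $\hat V_t\to\infty$ a.s. This holds exactly when there is no arbitrage of the first kind and some wealth process tends to infinity \cite[Section 1]{KOP}.

Let $K:=\int\diff\hat V/\hat V$, let $N$ be the local martingale part of $K$, and put $G:=\frac12\qv N$. If $X$ is a gains process with local martingale part $L$, then $\mathcal E(X)/\hat V=\mathcal E(X-K-\qv{X-K,K})$ is a local martingale. Comparing with the case $X=0$, we get
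\begin{equation}\label{eq:structure}
X=L+\qv{L,N},\qquad\text{and in particular}\qquad \log\hat V=G+N .
\end{equation}
For a continuous local martingale $M$ and $\epsilon>0$, the supermartingales $\mathcal E(\pm2\epsilon M)$ show that
\begin{equation}\label{eq:lln}
\sup_{t\ge0}\big(|M_t|-\epsilon\qv M_t\big)<\infty\quad\text{a.s.}
\end{equation}
Hence $G_t\to\infty$, and $\qv M=O(G)$ implies $M=o(G)$. The \emph{Brownian market} is the one with a single asset $K_u=2u+\sqrt2B_u$, where $B$ is a standard Brownian motion. In it, $G_u=u$.

For a gains process $X$ with running maximum $\ol X$, we follow \cite{Zhang} and write
\[
Y:=\ol X-X,\qquad \tau_m^+:=\inf\{t:X_t\ge m\},\qquad \sigma_a:=\inf\{t:Y_t\ge a\}.
\]
The first lemma turns relative drawdowns into absolute ones. It is a case of the Az\'ema--Yor correspondence \cite{CK,CEO}.

\begin{lem}\label{lem:corr}
The map $V\mapsto X:=\int\diff V/\ol V$ is a bijection from the wealth processes onto the gains processes with $\sigma_1=\infty$. Under it, $\ol X=\log\ol V$ and $Y=D$.
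\end{lem}

\begin{lem}\label{lem:sde}
Let $\theta\ge0$ be Lipschitz on $[0,a]$ with $\theta(a)=0$, and let $J$ be a gains process. The equation $\diff X=\theta(Y)\,\diff J$, $X_0=0$, has a unique solution, which is a gains process with $\sigma_a=\infty$. If $J=K$ and the equation is started afresh at a finite stopping time $T$, then the solution, read on the clock $G-G_T$, has the same law as in the Brownian market.
\end{lem}

For $a\in(0,1]$, a \emph{weight} on $[0,a]$ is a positive Borel function $R$, bounded and bounded away from zero, with
\[
\int_0^a\frac{\diff y}{R(y)}=1 .
\]
If no interval is named, then $a=1$. Let $\mathcal R_0$ be the countable set of weights that are constant multiples of polynomials with rational coefficients. We identify a density with its measure, write $\Rightarrow$ for weak convergence, and write $\|\cdot\|$ for the bounded Lipschitz norm on signed measures on $[0,1]$.

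\begin{lem}\label{lem:H}
Let $\mu$ be a finite measure on $[0,1]$.
\begin{enumerate}
\item[(i)] If $\mu$ is carried by $[0,a]$ and $R$ is a weight on $[0,a]$, then $H(\mu)\le\int R\,\diff\mu$. Equality holds if and only if $\mu(\diff y)$ is a multiple of $R(y)^{-2}\diff y$.
\item[(ii)] $H(\mu)=\inf_{R\in\mathcal R_0}\int R\,\diff\mu$. In particular, $H$ is concave and weakly upper semicontinuous.
\item[(iii)] If $\mu$ is a probability measure and $0\le g\le H(\mu)$, there are strictly positive Lipschitz probability densities $f_n$ on $[0,1]$ with $f_n\Rightarrow\mu$ and $H(f_n)\to g$.
\end{enumerate}
\end{lem}

The three lemmas are proved in the Appendix.

\section{Occupation times until a first passage time}

For a given diffusion, the Laplace transform of $\tau_m^+$ on $\{\tau_m^+<\sigma_a\}$ is expressed in \cite{Lehoczky,Zhang} through solutions of a Sturm--Liouville equation. Its supremum over all strategies is elementary, even when the discount rate depends on the drawdown.

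\begin{thm}\label{thm:laplace}
Let $a,m>0$, and let $q$ be a positive Borel function on $[0,a]$, bounded and bounded away from zero. Put
\[
w(y):=\int_y^a\Big(1+\frac1{q(z)}\Big)\diff z .
\]
For every gains process $X$ and every $z\ge0$,
\begin{gather}
\ex\Big\{\exp\Big(-\int_0^{\tau_m^+}q(Y_t)\,\diff G_t\Big);\ \tau_m^+<\sigma_a\Big\}\le\e^{-m/w(0)},\label{eq:laplace}\\
\pr\Big(\sup_{t<\sigma_a}\Big[\frac{\ol X_t}{w(0)}-\int_0^tq(Y_s)\,\diff G_s\Big]>z\Big)\le\e^{-z}.\label{eq:ville}
\end{gather}
If $q$ is Lipschitz, the solution of $\diff X=q(Y)w(Y)\,\diff K$ gives equality in \eqref{eq:laplace}. If $q$ is Riemann integrable, the right side of \eqref{eq:laplace} is the supremum of the left side over gains processes with $\sigma_a=\infty$.
\end{thm}

\begin{proof}
Let $U(y):=\exp(-\int_0^y\diff z/w(z))$ for $0\le y<a$. Then $U'=-U/w$ is locally Lipschitz, and $U''=-U/(qw^2)$ almost everywhere. For $t<\sigma_a$ put
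\[
Z_t:=U(Y_t)\exp\Big(\frac{\ol X_t}{w(0)}-\int_0^tq(Y_s)\,\diff G_s\Big).
\]
It\^o's formula applies to $U$, by the It\^o--Tanaka and occupation times formulas. The terms in $\diff\ol X$ cancel, because this measure is carried by $\{Y=0\}$. With $q$ and $w$ evaluated at $Y$, \eqref{eq:structure} gives
\begin{align}
\frac{\diff Z}{Z}&=\frac{\diff L}{w}+\frac{\diff\qv{L,N}}{w}-\frac{\diff\qv L}{2qw^2}-\frac q2\,\diff\qv N\notag\\
&=\frac{\diff L}{w}-\frac1{2qw^2}\,\diff\Big\langle L-\int qw\,\diff N\Big\rangle .\label{eq:square}
\end{align}
So for $a'<a$, the process $Z$ stopped at $\sigma_{a'}$ is a positive supermartingale starting at $1$. Optional stopping and Fatou's lemma give \eqref{eq:laplace} with $\sigma_{a'}$ in place of $\sigma_a$, and we let $a'\uparrow a$. In the same way, $\pr(\sup_{t<\sigma_a}Z_t>\e^z)\le\e^{-z}$. For $t<\sigma_a$, let $t'$ be the last zero of $Y$ in $[0,t]$. Since $\ol X_{t'}=\ol X_t$ and $U(0)=1$, the bracket in \eqref{eq:ville} is at most $\log Z_{t'}$. This proves \eqref{eq:ville}.

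If $q$ is Lipschitz, Lemma \ref{lem:sde} applies to $\theta=qw$. For the solution, $\sigma_a=\infty$ and the last term in \eqref{eq:square} vanishes. Thus $Z$ stopped at $\tau_m^+$ is a bounded martingale. It tends to $0$ on $\{\tau_m^+=\infty\}$, because $G_t\to\infty$ and $\inf q>0$. This gives equality. If $q$ is Riemann integrable, there are Lipschitz functions $q_n\ge q$ with $\int_0^a(q_n-q)\to0$. The optimal process for $q_n$ makes the left side of \eqref{eq:laplace} at least $\e^{-m/w_n(0)}$, and $w_n(0)\to w(0)$.
\end{proof}

\begin{cor}\label{cor:tail}
Let $V$ be a wealth process, $R$ a weight and $\eta>0$. Then
\begin{equation}\label{eq:xi}
\xi:=\sup_{t\ge0}\Big[\log\ol V_t-(1+\eta)\int_0^tR(D_s)\,\diff G_s\Big]
\end{equation}
satisfies $\pr(\xi\ge z)\le\e^{-z\eta/(1+\eta)}$ for all $z$. Moreover, let $T$ be any random time with $\ex G_T<\infty$, and put $\nu_T(A):=\ex\int_0^T\ind_{\{D_s\in A\}}\diff G_s$. Then
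\begin{equation}\label{eq:mean}
\sqrt{\ex\log\ol V_T}\le1+\sqrt{H(\nu_T)} .
\end{equation}
\end{cor}

\begin{proof}
Use Lemma \ref{lem:corr} and \eqref{eq:ville} with $a=1$ and $q=\eta R$, so that $w(0)=1+1/\eta$. The tail bound follows, and it gives $\ex\xi\le1+1/\eta$. Hence $\ex\log\ol V_T\le(1+\eta)\int R\,\diff\nu_T+1+1/\eta$. Minimize over $R$, using Lemma \ref{lem:H}(ii), and then over $\eta$.
\end{proof}

\section{Growth and the occupation measure of the drawdown}

In this section we first bound the growth of an arbitrary wealth process in terms of its measures \eqref{eq:mu}. We then construct strategies that meet the bound, and combine the two results to describe everything that is attainable.

\subsection{The upper bound}

No convergence or ergodicity is assumed in the following result.

\begin{thm}\label{thm:upper}
For every wealth process $V$, the following holds with probability one. Whenever $t_n\to\infty$ and $\mu_{t_n}\Rightarrow\mu$,
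\[
\limsup_{n\to\infty}\frac{\log\ol V_{t_n}}{G_{t_n}}\le H(\mu).
\]
\end{thm}

\begin{proof}
Almost surely, the variable \eqref{eq:xi} is finite for all $R\in\mathcal R_0$ and all rational $\eta>0$. On this event the upper limit is at most $(1+\eta)\int R\,\diff\mu$ for all such $R$ and $\eta$. Now apply Lemma \ref{lem:H}(ii).
\end{proof}

\subsection{Efficient strategies}

Fix $a\in(0,1]$ and a strictly positive Lipschitz probability density $f$ on $[0,a]$. Then $R:=\sqrt{H(f)/f}$ is a Lipschitz weight on $[0,a]$, and $\int Rf=H(f)$. For $0\le y<a$ define
\begin{equation}\label{eq:defs}
\Phi(y):=\int_y^a\frac{\diff z}{R(z)},\quad h(y):=\int_0^y\frac{\diff z}{\Phi(z)},\quad \theta:=R\Phi,\quad \kappa(y):=\frac{\theta(y)}{1-y}.
\end{equation}
The function $\theta$ extends to a Lipschitz function on $[0,a]$ with $\theta(a)=0$. For $a=1$, the function $\kappa$ is the one in \eqref{eq:kappa}. Since $\Phi(y)\le(1-y)/\min R$, we have
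\begin{equation}\label{eq:hlog}
h(y)\ge-(\min R)\log(1-y)\ge0 .
\end{equation}

\begin{lem}\label{lem:identity}
Let $V$ be a wealth process with $D<a$, and let $L$ be the local martingale part of $\int\diff V/\ol V$. Put $M:=\int\Phi(D)^{-1}(\diff L-\theta(D)\,\diff N)$. Then
\begin{equation}\label{eq:identity}
\log\ol V_t-h(D_t)=\int_0^tR(D_s)\,\diff\log\hat V_s+M_t-\int_0^t\frac{\diff\qv M_s}{2R(D_s)} .
\end{equation}
\end{lem}

\begin{proof}
We have $h'=1/\Phi$, $h''=1/(R\Phi^2)$ and $h'(0)=1$. Let $M':=\int\diff L/\Phi(D)$. By Lemma \ref{lem:corr}, It\^o's formula and \eqref{eq:structure},
\[
\diff\big(\ol X-h(Y)\big)=\diff M'+\diff\qv{M',N}-\frac{\diff\qv{M'}}{2R(Y)} .
\]
Substitute $M'=M+\int R(Y)\,\diff N$. The terms in $\diff\qv{M,N}$ cancel, and the terms in $N$ alone add up to $R(Y)(\diff N+\diff G)$.
\end{proof}

The next theorem allows $\hat V$ to be replaced by any fund that grows equally fast. The investor therefore need not know the model.

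\begin{thm}\label{thm:efficient}
(i) Let $F$ be a wealth process with $\log F_t/G_t\to1$ a.s., for example $F=\hat V$. The equation
\begin{equation}\label{eq:rule}
\frac{\diff V_t}{V_t}=\kappa(D_t)\,\frac{\diff F_t}{F_t},\qquad V_0=1,
\end{equation}
defines a wealth process with $D<a$, and almost surely
\begin{equation}\label{eq:limits}
\frac{\log V_t}{G_t}\to H(f)\qquad\text{and}\qquad\mu_t\Rightarrow f .
\end{equation}
(ii) Conversely, every wealth process with $D<a$ that satisfies \eqref{eq:limits} obeys
\[
\Big\langle\int\frac{\diff V}{V}-\int\kappa(D)\frac{\diff\hat V}{\hat V}\Big\rangle_t=o(G_t)\quad\text{a.s.}
\]
\end{thm}

\begin{proof}
(i) Let $J:=\int\diff F/F$. Under Lemma \ref{lem:corr}, equation \eqref{eq:rule} becomes $\diff X=\theta(Y)\,\diff J$, so Lemma \ref{lem:sde} gives existence and $D<a$. Let $\tilde L$ be the local martingale part of $J-K$. By \eqref{eq:structure},
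\[
\tilde L-\tfrac12\qv{\tilde L}=\log F-\log\hat V=o(G),
\]
and so $\qv{\tilde L}=o(G)$ by \eqref{eq:lln}. In Lemma \ref{lem:identity} we have $M=\int R(D)\,\diff\tilde L$. Since $R$ is bounded, $M$, $\qv M$ and $\int R(D)\,\diff N$ are all $o(G)$. Hence
\begin{equation}\label{eq:asym}
\frac{\log\ol V_t}{G_t}=\frac{h(D_t)}{G_t}+\int R\,\diff\mu_t+o(1)\quad\text{a.s.}
\end{equation}
Fix a path on which \eqref{eq:asym} and Theorem \ref{thm:upper} hold. Any sequence of times tending to infinity has a subsequence $t_n$ along which $\mu_{t_n}$ converges to a law $\mu$ on $[0,a]$. By \eqref{eq:asym}, Theorem \ref{thm:upper} and Lemma \ref{lem:H}(i),
\[
\limsup_{n\to\infty}\frac{h(D_{t_n})}{G_{t_n}}+\int R\,\diff\mu\le H(\mu)\le\int R\,\diff\mu .
\]
As $h\ge0$, equality holds throughout. So $h(D_{t_n})=o(G_{t_n})$, and $\mu=f$ by the equality case of Lemma \ref{lem:H}(i). It follows that $\mu_t\Rightarrow f$, $h(D_t)=o(G_t)$ and $\log\ol V_t/G_t\to\int Rf=H(f)$. Finally, $\log V_t-\log\ol V_t=\log(1-D_t)=o(G_t)$ by \eqref{eq:hlog}.

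(ii) Both $\log\ol V_t/G_t$ and $G_t^{-1}\int_0^tR(D)\,\diff\log\hat V$ tend to $H(f)$. Along the zeros of $D$, the sum of the last two terms in \eqref{eq:identity} is therefore $o(G_t)$. By \eqref{eq:lln}, $\qv M_t=o(G_t)$ along these zeros. For a general $t$, let $t'$ be the first zero of $D$ in $[t,\infty)$. It is finite, and $\ol V_{t'}=\ol V_t$. Since $\log\ol V/G\to H(f)>0$, we get $G_{t'}/G_t\to1$, and so $\qv M_t\le\qv M_{t'}=o(G_t)$. The quadratic variation in the statement equals $\int(\Phi(D)/(1-D))^2\,\diff\qv M$, and the integrand is bounded.
\end{proof}

\subsection{The attainable set}

We now come to the main theorem. The law $\mu$ may have atoms, gaps and a singular part.

\begin{thm}\label{thm:frontier}
Let $g\ge0$, and let $\mu$ be a probability measure on $[0,1]$. If $g\le H(\mu)$, there is a wealth process such that, almost surely,
\begin{equation}\label{eq:pair}
\frac{\log V_t}{G_t}\to g\qquad\text{and}\qquad\mu_t\Rightarrow\mu .
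\end{equation}
If $g>H(\mu)$, the event \eqref{eq:pair} has probability zero for every wealth process.
\end{thm}

\begin{proof}
The second statement follows from Theorem \ref{thm:upper}. For the first, take densities $f_n$ from Lemma \ref{lem:H}(iii) and put $g_n:=H(f_n)>0$. We switch slowly between the rules \eqref{eq:rule} for $f_1,f_2,\dots$, with $F=\hat V$.

Let $V^n$ follow the $n$th rule in the Brownian market, with drawdown $D^n$. By Theorem \ref{thm:efficient},
\[
C_n:=\sup_{u\ge0}\Big[\,|\log V^n_u-ug_n|+\Big\|\int_0^u\delta_{D^n_v}\,\diff v-uf_n\Big\|-\frac un\Big]<\infty\quad\text{a.s.}
\]
Choose constants $c_n>0$ with $\pr(C_n>c_n)\le2^{-n}$, and put $u_n:=n(1+c_1+\dots+c_{n+1})$.

In the given market, let $T_0:=0$ and follow the $n$th rule from $T_{n-1}$ until
\[
T_n:=\inf\{t\ge T_{n-1}:\ G_t-G_{T_{n-1}}\ge u_n,\ D_t=0\}.
\]
Each $T_n$ is finite because $g_n>0$, and $T_n\uparrow\infty$ because $G_{T_n}\ge n$. This defines a wealth process $V$. Every stage starts with zero drawdown, so during a stage $D$ is the drawdown of the restarted rule. Let $C_n'$ be the analogue of $C_n$ for the $n$th rule started at $T_{n-1}$ and read on the clock $G-G_{T_{n-1}}$. By Lemma \ref{lem:sde} it has the law of $C_n$. By the Borel--Cantelli lemma, almost surely $C_n'\le c_n$ for all large $n$.

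For $T_n\le t<T_{n+1}$, put $\ell_k:=G_{t\wedge T_k}-G_{t\wedge T_{k-1}}$. Summing over the stages,
\[
\Big|\log V_t-\sum_k\ell_kg_k\Big|+\Big\|G_t\mu_t-\sum_k\ell_kf_k\Big\|\le\sum_{k\le n+1}C_k'+\sum_k\frac{\ell_k}{k} .
\]
The first sum on the right is at most a random constant plus $u_n/n\le G_t/n$. The numbers $\ell_k/G_t$ add up to one, and each of them tends to zero as $t\to\infty$. Hence the right side is $o(G_t)$, and the corresponding averages of $g_k$ and $f_k$ tend to $g$ and $\mu$.
\end{proof}

\begin{rmk}\label{rmk:calendar}
Suppose that $\diff G\le\frac12\lambda^2\diff t$, that is, the Sharpe ratio never exceeds $\lambda$. Then Corollary \ref{cor:tail} remains true with $\diff G$ replaced by $\frac12\lambda^2\diff t$. So in calendar time, a growth rate $g$ and a drawdown law $\mu$ must satisfy $g\le\frac12\lambda^2H(\mu)$.
\end{rmk}

\begin{rmk}
The results also describe absolute drawdowns of gains processes with $Y<a$, for any $a>0$. Apply them to $X/a$ by means of Lemma \ref{lem:corr}. The largest limit of $X_t/G_t$ that is compatible with an occupation density $f$ of $Y$ is $(\int_0^a\sqrt f)^2$.
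\end{rmk}

\subsection{The probability of beating the frontier}

Over a finite horizon, a pair with $g>H(\mu)$ can appear by luck. Let $T(u):=\inf\{t:G_t\ge u\}$ and
\[
p_u(\epsilon):=\sup_V\ \pr\big(\log V_{T(u)}\ge(g-\epsilon)u,\ \|\mu_{T(u)}-\mu\|<\epsilon\big),
\]
where the supremum is over all wealth processes.

\begin{thm}\label{thm:ldp}
For every $g\ge0$ and every probability measure $\mu$ on $[0,1]$,
\[
\lim_{\epsilon\downarrow0}\liminf_{u\to\infty}\frac{\log p_u(\epsilon)}u=\lim_{\epsilon\downarrow0}\limsup_{u\to\infty}\frac{\log p_u(\epsilon)}u=-\Big(\big(\sqrt g-\sqrt{H(\mu)}\big)^+\Big)^2 .
\]
\end{thm}

The proof is in the Appendix. For the uniform law the rate is $((\sqrt g-1)^+)^2$, which is the known rate for outperforming a growth target in the Black--Scholes model with no restriction on drawdowns \cite{Pham}.

\subsection{Jumps and discrete time}

In this subsection only, we drop the assumptions of Section 2. When deep drawdowns are to be rarer than shallow ones, the rule \eqref{eq:rule} carries a guarantee that holds for any fund and at every time.

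\begin{thm}\label{thm:jumps}
Let $R$ be a nondecreasing Lipschitz weight on $[0,1]$, and define $\kappa$ by \eqref{eq:defs}. Let $F$ be any semimartingale with $F>0$ and $F_->0$. Then $0\le\kappa\le1$, the equation $\diff V=V_-\kappa(D_-)\,\diff F/F_-$, $V_0=1$, has a unique solution, and this solution is positive. For all $t\ge0$,
\begin{equation}\label{eq:jumps}
\log V_t\ge\int_0^tR(D_{s-})\,\diff\log F_s-C\sum_{s\le t}\bigg(\frac{(\Delta F_s)^+}{F_{s-}}\bigg)^3,
\end{equation}
where $C:=\frac16R(1)^2\,\mathrm{Lip}(1/R)$.
\end{thm}

The proof is in the Appendix. Downward jumps of any size cost nothing in \eqref{eq:jumps}. Taking $F$ piecewise constant, we obtain a deterministic inequality for every sequence of returns in discrete time.

\section{Applications}

\subsection{Optimal growth under limits on drawdown risk}

\begin{cor}\label{cor:constraint}
(i) Let $\mathcal C$ be a nonempty, weakly closed set of laws on $[0,1]$. If all limit points of $\mu_t$ lie in $\mathcal C$ a.s., then $\limsup_t\log V_t/G_t\le\max_{\mathcal C}H$ a.s. Some wealth process of this kind has $\log V_t/G_t\to\max_{\mathcal C}H$ a.s.

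(ii) Let $c$ be Lipschitz on $[0,1]$, and let $\Lambda>-\min c$ be the unique root of
\[
\int_0^1\frac{\diff y}{\Lambda+c(y)}=1 .
\]
For every wealth process, $\limsup_t(\log V_t/G_t-\int c\,\diff\mu_t)\le\Lambda$ a.s. The rule \eqref{eq:rule} with $R=\Lambda+c$ attains $\Lambda$ as a limit.
\end{cor}

\begin{proof}
(i) The maximum exists by Lemma \ref{lem:H}(ii) and compactness. Apply Theorems \ref{thm:upper} and \ref{thm:frontier}. (ii) The integral decreases continuously from $\infty$ to $0$, so the root exists and $R$ is a weight. Apply Corollary \ref{cor:tail} and Theorem \ref{thm:efficient} with $f\propto R^{-2}$.
\end{proof}

The value $\Lambda$ is also guaranteed in markets with crashes. Let $c$ be nondecreasing, and let $\log F$ be a L\'evy process with no positive jumps, finite variance and mean $\gamma t$, where $\gamma>0$. By Theorem \ref{thm:jumps} and the strong law for martingales, the same rule gives $\liminf_t(\log V_t/(\gamma t)-t^{-1}\int_0^tc(D_s)\,\diff s)\ge\Lambda$ a.s.

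We now compute $\max_{\mathcal C}H$ for the usual constraints. All values are fractions of the Kelly growth rate.

\paragraph{Time in drawdown.}
Let $d\in(0,1)$, $0\le\epsilon\le1-d$ and $\mathcal C=\{\mu:\mu((d,1])\le\epsilon\}$. The Cauchy--Schwarz inequality on $[0,d]$ and on $(d,1]$ gives
\[
\max_{\mathcal C}H=\Big(\sqrt{d(1-\epsilon)}+\sqrt{(1-d)\epsilon}\Big)^2,
\]
attained by a density that is constant on each interval. For $\epsilon=0$ the value is $d$, and Theorem \ref{thm:efficient} with $f=1/d$ on $[0,d]$ gives $\theta(y)=d-y$. This is the strategy of \cite{GZ,KOP}. Relaxing the hard limit gains an amount of order $\sqrt\epsilon$. With $d=0.2$, allowing $5\%$ of the time beyond the limit raises the growth rate from $0.2$ to about $0.40$.

\paragraph{Average drawdown.}
Let $\mathcal A(r)$ be the maximum of $H$ subject to $\int y\,\mu(\diff y)\le r$. Clearly $\mathcal A(0)=0$, and $\mathcal A(r)=1$ for $r\ge\frac12$. For $0<r<\frac12$, choose $b>0$ so that the density $f(y)=b(1+b)/(y+b)^2$ has mean $r$. The corresponding weight is proportional to $y+b$, so every feasible $\mu$ has $H(\mu)\le\int R\,\diff\mu\le\int Rf=H(f)$. Therefore
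\begin{equation}\label{eq:average}
r=b(1+b)\log\Big(1+\frac1b\Big)-b,\qquad\mathcal A(r)=b(1+b)\log^2\Big(1+\frac1b\Big).
\end{equation}
In particular, $\mathcal A(r)\sim r\log(1/r)$ as $r\downarrow0$. The optimal fraction is
\[
\kappa(y)=\frac{y+b}{1-y}\,\log\frac{1+b}{y+b}.
\]
It increases with the drawdown, whereas under a hard limit it decreases.

\paragraph{Ulcer index.}
The Ulcer index of $\mu$ is $\mathrm{UI}(\mu):=(\int y^2\mu(\diff y))^{1/2}$. By the same argument, the optimal densities are proportional to $(b^2+y^2)^{-2}$. Their weights satisfy $R(y)\le\pi(b^2+y^2)/(2b)$. Taking $b=\mathrm{UI}(\mu)$, we obtain
\[
H(\mu)\le\pi\,\mathrm{UI}(\mu),
\]
which is Carlson's inequality \cite{Carlson}. The constant is sharp, since for these densities $H\sim\pi b$ and $\mathrm{UI}\sim b$ as $b\downarrow0$. Thus in a Black--Scholes market with Sharpe ratio $\lambda$, the supremum of the long-run ratio of growth rate to Ulcer index is exactly $\pi\lambda^2/2$.

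\paragraph{Conditional drawdown-at-risk.}
Fix $\beta\in(0,1)$. Write $\mu=(1-\beta)\mu'+\beta\mu''$, where $\mu'$ and $\mu''$ are laws on $[0,z]$ and $[z,1]$ for a suitable $z$. The conditional drawdown-at-risk of $\mu$ is the mean of $\mu''$. We have $\sqrt{H(\mu)}=\sqrt{(1-\beta)H(\mu')}+\sqrt{\beta H(\mu'')}$. For given $z$, the best $\mu'$ is uniform, and the best $\mu''$ is a rescaled solution of the average drawdown problem. So under the limit $r\in(0,1)$, the optimal growth rate is
\[
\max_{0\le z\le r}\bigg(\sqrt{(1-\beta)z}+\sqrt{\beta(1-z)\,\mathcal A\Big(\frac{r-z}{1-z}\Big)}\bigg)^2 .
\]

\subsection{Reaching a goal before default}

In the Omega model of \cite[Section 5.1]{Zhang}, default occurs at a rate that depends on the drawdown. Suppose that $G_t=\lambda^2t/2$ and that a fund defaults at the rate $\omega(D_t)$ per unit of calendar time, where $\omega$ is Riemann integrable and bounded away from zero. Theorem \ref{thm:laplace}, with $a=1$ and $q=2\omega/\lambda^2$, gives for every $x>1$
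\[
\sup_V\ \pr(V\text{ reaches }x\text{ before default})=x^{-1/w},\qquad w=1+\frac{\lambda^2}2\int_0^1\frac{\diff y}{\omega(y)} .
\]
For constant $\omega$ this is the known solution of the discounted goal-reaching problem; see \cite{Browne,BY}. For $\omega(y)=p+p'\ind_{\{y>d\}}$, the integral equals $d/p+(1-d)/(p+p')$. In general the value is unchanged by any rearrangement of $\omega$. It does not matter at which depths the danger lies.

\section{Examples}

\subsection{The Black--Scholes market}

Let $\diff S=S(\alpha\,\diff t+\varsigma\,\diff B)$ with constants $\alpha\ne0$ and $\varsigma>0$, so that $\lambda=|\alpha|/\varsigma$. The fractional Kelly strategy $\kappa\equiv c\in(0,1]$ has $\log V=c(2-c)G+cN$. The process $-\log(1-D)$ is then a reflected Brownian motion with drift, whose stationary law is exponential with rate $k=(2-c)/c$; compare \cite{MZ}. Hence
\[
f(y)=k(1-y)^{k-1},\qquad H(f)=\frac{4k}{(k+1)^2}=c(2-c).
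\]
So these strategies lie on the frontier, and $c=1$ gives the uniform law. However, their drawdown laws are poorly suited to a limit on the average drawdown.

\begin{cor}
For an average drawdown $r\in(0,\frac12)$, the fractional Kelly strategy has growth rate $4r(1-r)$ and the Grossman--Zhou strategy has growth rate $2r$. The ratio of the optimal rate to either of them tends to infinity as $r\downarrow0$.
\end{cor}

\begin{proof}
The density above has mean $c/2$, and the uniform law on $[0,a]$ has mean $a/2$. Compare with \eqref{eq:average}.
\end{proof}

At $r=0.1$, the two classical rates are $0.36$ and $0.20$, and the optimum is about $0.46$. The optimum can be reached without knowing $\alpha$. In the spirit of \cite{Cover}, mix the constant proportion portfolios with a standard normal prior. This gives the wealth process
\[
F_t=(1+\varsigma^2t)^{-1/2}\exp\bigg(\frac{\big(\int_0^t\diff S/S\big)^2}{2(1+\varsigma^2t)}\bigg).
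\]
It satisfies $\log F_t/G_t\to1$ for every $\alpha\neq0$, so Theorem \ref{thm:efficient} applies to it.

\subsection{One-dimensional diffusions}

Let $\diff X=\alpha(X)\,\diff t+\varsigma(X)\,\diff B$, $X_0=0$, be a nonexplosive regular diffusion with $|\alpha|\le\lambda\varsigma$. It satisfies \eqref{eq:structure} with $N=\int(\alpha/\varsigma)(X)\,\diff B$, and $\diff G\le\frac12\lambda^2\diff t$. The proof of \eqref{eq:laplace} uses nothing else. So for every constant $p>0$, the transform computed in \cite[Section 3]{Zhang} satisfies
\[
\ex\big\{\e^{-p\tau_m^+};\ \tau_m^+<\sigma_a\big\}\le\exp\bigg(-\frac{m}{a\,(1+\lambda^2/(2p))}\bigg),
\]
whatever the coefficients are. By Theorem \ref{thm:laplace}, equality holds for the process with Sharpe ratio $\lambda$ and volatility $(\lambda+2p/\lambda)(a-Y)$.

\appendix
\setcounter{secnumdepth}{0}
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:corr}]
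Since $\diff\ol V$ is carried by $\{V=\ol V\}$, we have $\diff(V/\ol V)=\diff V/\ol V-\diff\log\ol V$. Thus $X=\log\ol V-D$. This gives $\ol X=\log\ol V$ and $Y=D<1$, and so $V=\e^{\ol X}(1-Y)$. Conversely, let $X$ be a gains process with $Y<1$, and define $V$ by the last formula. Then $V>0$, $\ol V=\e^{\ol X}$ and $\diff V=\e^{\ol X}(\diff X-Y\diff\ol X)=\ol V\diff X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sde}]
Extend $\theta$ by zero to $(a,\infty)$. The coefficient is a Lipschitz functional of the path for the supremum norm, so there is a unique solution \cite[Theorem V.7]{Protter}. Write $\theta(y)=(a-y)\psi(y)$ with $\psi$ bounded. Then
\[
\diff(a-Y)=(a-Y)\big(\psi(Y)\,\diff J-\diff\ol X/a\big),
\]
so $a-Y$ is a positive multiple of a stochastic exponential and never vanishes.

For the last claim, the Dambis--Dubins--Schwarz theorem shows that $K-K_T$, read on the clock $G-G_T$, has the form $2u+\sqrt2B_u$. Both $K$ and the solution are constant on every interval on which $G$ is constant. The equation is therefore preserved by the time change \cite[Section V.1]{RY}, and pathwise uniqueness implies uniqueness in law.
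\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H}]
(i) By the Cauchy--Schwarz inequality,
\[
H(\mu)\le\int_0^aRf\cdot\int_0^a\frac1R\le\int R\,\diff\mu .
\]
Equality holds in the first step if and only if $f\propto R^{-2}$, and in the second if and only if $\mu$ has no singular part.

(ii) We use the classical variational argument for the Hellinger affinity. Let $\varrho$ be the sum of $\mu$ and Lebesgue measure, and let $\phi:=\diff\mu/\diff\varrho$. For $Q:=((1-\phi+\epsilon)/(\phi+\epsilon))^{1/2}$,
\[
\int Q\,\diff\mu+\int_0^1\frac{\diff y}{Q}\le2\int\sqrt{(\phi+\epsilon)(1-\phi+\epsilon)}\,\diff\varrho .
\]
As $\epsilon\downarrow0$, the right side tends to $2\int\sqrt{\phi(1-\phi)}\,\diff\varrho=2\sqrt{H(\mu)}$. The function $Q$ is a $\varrho$-a.e.\ limit of rational polynomials that are uniformly bounded and uniformly positive on $[0,1]$. So there are such polynomials $P$ for which $\int P\,\diff\mu+\int\diff y/P$ exceeds $2\sqrt{H(\mu)}$ by as little as we like. The weight $R:=P\int\diff y/P$ lies in $\mathcal R_0$, and
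\[
\int R\,\diff\mu\le\frac14\Big(\int P\,\diff\mu+\int_0^1\frac{\diff y}P\Big)^2 .
\]
Together with (i), this proves (ii).

(iii) Divide $[0,1]$ into $n$ intervals $I_j$ of equal length, and spread the mass $\mu(I_j)$ uniformly over $I_j$. By the Cauchy--Schwarz inequality, the resulting density has $H$-value $H_n\ge H(\mu)$, and $H_n>0$. Now concentrate each mass uniformly on a subinterval of relative length $\min(1,(g+1/n)/H_n)$. This multiplies $H$ by the same factor, so the new value lies in $[g,g+1/n]$. These densities converge weakly to $\mu$. Finally, approximate them in $L^1$ by strictly positive Lipschitz densities, and use $|\int\sqrt f-\int\sqrt{\tilde f}|\le(\int|f-\tilde f|)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
If $g\le H(\mu)$, Theorem \ref{thm:frontier} gives $p_u(\epsilon)\to1$. Assume from now on that $g>H(\mu)$.

\emph{Upper bound.} Let $R\in\mathcal R_0$ and $\eta>0$. On the event defining $p_u(\epsilon)$, the variable \eqref{eq:xi} is at least $u(g-(1+\eta)\int R\,\diff\mu-C'\epsilon)$, where $C'$ depends only on $R$ and $\eta$. By Corollary \ref{cor:tail} and Lemma \ref{lem:H}(ii), the upper limit in the theorem is at most
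\[
-\sup_{\eta>0}\Big(\frac{\eta g}{1+\eta}-\eta H(\mu)\Big)=-\big(\sqrt g-\sqrt{H(\mu)}\big)^2 .
\]

\emph{Lower bound.} Fix $\epsilon>0$. By Lemma \ref{lem:H}(iii), there is a strictly positive Lipschitz density $f$ with $\|f-\mu\|<\epsilon/2$ and $H(f)<g$, and we may take $H(f)$ arbitrarily close to $H(\mu)$. Put
\[
q:=\frac{\sqrt g-\sqrt{H(f)}}{\sqrt f},\qquad I:=\int_0^1q^2f=\big(\sqrt g-\sqrt{H(f)}\big)^2 .
\]
We use the strategy $\diff X=q(Y)w(Y)\,\diff K$ of Theorem \ref{thm:laplace}, with $a=1$, and the corresponding wealth process $V$. By Lemma \ref{lem:sde} we may work in the Brownian market.

Let $\tilde\pr$ be the law of $(K,X)$ when the asset follows instead $\diff K=2(1+q(Y))\,\diff u+\sqrt2\,\diff\tilde B$, with $\tilde B$ a Brownian motion. By Girsanov's theorem, $\tilde\pr$ and $\pr$ are equivalent up to any time $u$, with
\[
\log\frac{\diff\tilde\pr}{\diff\pr}=\sqrt2\int_0^uq(Y)\,\diff\tilde B+\int_0^uq(Y)^2\,\diff v .
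\]
Under $\tilde\pr$, the num\'eraire portfolio has return $\tilde K=\int(1+q(Y))\,\diff K$ and clock $\tilde G=\int(1+q(Y))^2\diff v$. Our strategy reads
\[
\diff X=\frac{w(Y)}{1+1/q(Y)}\,\diff\tilde K .
\]
This is the rule of Theorem \ref{thm:efficient} for the density $\tilde f\propto(1+1/q)^2$. Since $q^2f$ is constant, $\tilde f=(1+q)^2f/\Gamma$ with $\Gamma:=\int(1+q)^2f$. By that theorem, $\tilde\pr$-a.s., the occupation measure of $Y$ on the clock $\tilde G$ tends to $\tilde f$, and $\log V_u/\tilde G_u\to H(\tilde f)$. Returning to the clock $u$, we get $\tilde G_u/u\to\Gamma$, $\mu_u\Rightarrow f$, and
\[
\frac{\log V_u}u\to\Gamma H(\tilde f)=\Big(\int_0^1(1+q)\sqrt f\Big)^2=g,\qquad\frac1u\log\frac{\diff\tilde\pr}{\diff\pr}\to I .
\]
So for every $\delta>0$, with $\tilde\pr$-probability tending to one, the event defining $p_u(\epsilon)$ occurs and $\diff\pr/\diff\tilde\pr\ge\e^{-u(I+\delta)}$. Hence $\liminf_uu^{-1}\log p_u(\epsilon)\ge-I$. Let $H(f)\to H(\mu)$.
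\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jumps}]
The function $1/R$ is nonincreasing and has mean one. Hence
\[
R(0)\le1,\qquad\Phi(y)\le1-y,\qquad\theta(y)\le1-y .
\]
So $0\le\kappa\le1$ and $h(y)\ge-\log(1-y)$. Put $J:=\int\diff F/F_-$, and extend $\theta$ and $\kappa$ by zero to $[1,\infty)$. The equation is $\diff V=\ol V_-\theta(1-V_-/\ol V_-)\,\diff J$. Its coefficient is a Lipschitz function of $(V_-,\ol V_-)$, so it has a unique solution \cite[Theorem V.7]{Protter}. This solution equals $\mathcal E(\int\kappa(D_-)\,\diff J)$. Since $\Delta J>-1$, both $V$ and $V_-$ are positive.

Let $\Psi(v,s):=\log s-h(1-v/s)$ for $0<v\le s$. Then $\log V\ge\Psi(V,\ol V)$ and $\partial_s\Psi(s,s)=0$. The continuous part of $\diff\ol V$ is carried by $\{V_-=\ol V_-\}$. It\^o's formula for $\Psi(V,\ol V)$ and for $\log F$ therefore gives
\begin{equation}\label{eq:itojump}
\Psi(V_t,\ol V_t)=\int_0^tR(D_-)\,\diff\log F+\sum_{s\le t}\big[\Delta\Psi_s-R(D_{s-})\log(1+\Delta J_s)\big].
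\end{equation}
Consider a jump with $D_{s-}=y$ and $\Delta J_s=k$. Extend $R$ by $1$ to $(-\infty,0)$, and extend $\Phi$ and $h$ by \eqref{eq:defs}, so that $h(z)=-\log(1-z)$ for $z<0$. Whether or not the jump sets a new maximum,
\[
\Delta\Psi_s=h(y)-h(y-\theta(y)k)=\int_0^{\theta(y)k}\frac{\diff z}{\Phi(y-z)} .
\]
On the other hand,
\[
R(y)\log(1+k)=\int_0^{\theta(y)k}\frac{\diff z}{\Phi(y)+z/R(y)} .
\]
If $k<0$, then $\Phi(y-z)\ge\Phi(y)+z/R(y)>0$ for $\theta(y)k\le z\le0$, because $R$ is nondecreasing. So the bracket in \eqref{eq:itojump} is nonnegative.

If $k>0$, put $\ell:=\mathrm{Lip}(1/R)$. For all $z\ge0$ we have $1/R(y-z)\le1/R(y)+\ell z$; when $z>y$ this uses $1\le1/R(0)$. Hence $\Phi(y-z)\le\Phi(y)+z/R(y)+\ell z^2/2$, and the bracket is at least
\[
-\int_0^{\theta(y)k}\frac{\ell z^2}{2\Phi(y)^2}\,\diff z=-\frac\ell6R(y)^2\theta(y)k^3\ge-Ck^3 .
\]
This proves \eqref{eq:jumps}.
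\end{proof}

\end{document}
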